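# Exact crossover of the dimensional Random Energy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the dimensional Random Energy Model, with $M$ spins per site and independent link energies, approaches its mean field limit. In dimension one we prove a formula for the free energy that is exact to order $1/M$, uniformly in the temperature. The freezing transition is rounded over a window of width $1/M$, with an explicit scaling function. Below the freezing temperature the correction to mean field is $\pi^2/[2(\ln 2)^{3/2}M]$ to leading order in $d=1$, and $\exp(-\Theta(M^{2/3}))$ in $d=2$. In every $d\ge3$ it is $2^{-(3-2\sqrt2)M}$, up to powers of $M$.

---

Derrida's Random Energy Model (REM) [1] freezes because it runs out of entropy, which makes it the standard caricature of an ideal glass. Campellone, Franz and Parisi [2] placed it on a lattice, with $M$ spins on each site and random energies on the links. They argued that this dimensional model (DREM) reduces to the REM as $M\to\infty$, and followed the crossover numerically in $d=1$ for $M\le7$. On a fixed finite graph, the limit is covered by a theorem of Bolthausen and Kistler [3].

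To our knowledge the size of the corrections has not been derived in any dimension. The closest work is by Franz, Parisi and Ricci-Tersenghi [4]. For the chain they gave a greedy bound on the ground state energy per link, with a correction of order $\ln M$. They also fitted data for $M\le12$ by an empirical correction $0.7M^{-1/2}$.

Here we obtain the whole crossover curve in $d=1$ and the order of the correction in all higher dimensions. We treat the version of the model without translation invariance.

Each site $x\in\mathbb Z^d$ carries a label $\sigma_x\in\{1,\dots,N\}$, where $N=2^M$. Each link $e=(x,x+\hat\mu)$ carries a table of $N^2$ energies $E_e(\alpha,\alpha')$. All entries of all tables are independent centred Gaussians of variance $M/2$, and the Hamiltonian is $\sum_eE_e(\sigma_x,\sigma_{x+\hat\mu})$. Let $f_M(T)$ be the quenched free energy per site in infinite volume, so that $f_M(0)$ is the ground state energy.

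Treating the total energies as independent gives

$$
f_{\rm REM}(T)=\begin{cases}-M\left(T\ln2+\dfrac d{4T}\right),&T\ge T_c=\dfrac{\sqrt d}{2\sqrt{\ln2}},\\[2mm] -M\sqrt{d\ln2},&T\le T_c.\end{cases}
$$

We write

$$
n=\ln N=M\ln2,\qquad b=T_c/T,\qquad\theta=n(1-b).
$$

As a function of $k^2\in(-\infty,\pi^2)$, the quantity $k\cot k$ decreases analytically from $+\infty$ to $-\infty$. We can therefore define $\Phi$ on the real line by

$$
\Phi(\theta)=-k^2,\qquad k\cot k=\theta. \tag{1}
$$

This function is increasing, with $\Phi(-\infty)=-\pi^2$ and $\Phi(0)=-\pi^2/4$. Moreover $\theta^2-\Phi(\theta)=k^2/\sin^2k$ tends to zero as $\theta\to+\infty$.

**Theorem 1.** *Let $d=1$. As $M\to\infty$,*

$$
f_M(T)=-M\sqrt{\ln2}-\frac{\max(T,T_c)}{M\ln2}\,\big[\Phi(\theta)+o(1)\big], \tag{2}
$$

*where the $o(1)$ is uniform in $T\ge0$. In particular, for fixed $0\le T<T_c$,*

$$
f_M(T)=-M\sqrt{\ln2}+\frac{\pi^2}{2(\ln2)^{3/2}M}+o(1/M).
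$$

The fit of [4] is thus not the asymptotic law. At $T=T_c$ the correction is one quarter of its low temperature value.

Since $-f_M/T$ is convex in $b$, we may differentiate (2) at fixed $\theta$. The entropy per site tends to $\Phi'(\theta)$, which equals $2$ at $T_c$. The specific heat divided by $n$ tends to $\Phi''(\theta)$ in the sense of distributions. This is the rounded form of the mean field jump from $2$ to $0$.

**Theorem 2.** *Let $\Delta(T)=f_M(T)-f_{\rm REM}(T)$ and $\gamma=3-2\sqrt2$. There are $c,C>0$, depending only on $d$, such that for large $M$ and all $0\le T\le T_c$,*

$$
e^{-CM^{2/3}}\le\Delta(T)\le e^{-cM^{2/3}}\qquad(d=2), \tag{3}
$$

$$
c\,(1-T/T_c)\,M^{-1}\,2^{-\gamma M}\le\Delta(T)\le C\,M\,2^{-\gamma M}\qquad(d\ge3). \tag{4}
$$

*For $T>T_c$ one has $0\le\Delta(T)\le(T/T_c)\Delta(T_c)$.*

The link energies of a typical configuration fluctuate like a random field, and a region can sustain only a fluctuation proportional to its boundary. This leads to an Imry–Ma comparison [5]. Random field descriptions of glasses are known at a heuristic level [6], and so is the role of point defects [7], which here produce the exponent $\gamma$.

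In $d=1$ the factor $\pi^2$ is of the kind found by Brunet and Derrida for fronts with a cut-off [8], and proved for branching with selection in [9]. The chain has been solved for Gumbel energies and for stable weights [8,10], with a law that does not depend on $N$. The function (1) appears in Derrida's calculation for fronts between the pulled and pushed regimes [11]. What is new in Theorem 1 is that this function governs the DREM, together with the proof.

We begin the proofs with some general facts. Constants $c,C$ may change from line to line but never depend on $M$. The abbreviation w.h.p. means with probability tending to one as $M\to\infty$.

Put $X_e=-E_e/T_c$, which has variance $2n/d$, and $X(\sigma)=\sum_eX_e(\sigma)$. In a box $\Lambda$ of $V$ sites with free boundary, let $Z=\sum_\sigma e^{bX(\sigma)}$. Joining two boxes cannot decrease $\mathbb E\ln Z$, by Jensen's inequality on the new links. The same holds for $\mathbb E\max X$. Hence the limits

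$$
p(b)=\lim V^{-1}\mathbb E\ln Z=-f_M/T,\qquad x_0=\lim V^{-1}\mathbb E\max X
$$

exist and dominate their finite volume values. Periodic boundary conditions give the same limits. Define

$$
D(b)=n(1+b^2)-p(b),\qquad G(b)=2n-p(b)/b,\qquad G(\infty)=2n-x_0.
$$

Then $\Delta=TD(b)$ for $b\le1$, $\Delta=T_cG(b)$ for $b\ge1$, and $D(1)=G(1)$.

Gaussian integration by parts gives $\partial_b\mathbb E\ln Z\le2nbV$, so $D$ is nonnegative and nondecreasing. This proves the last assertion of Theorem 2. The function $G$ is also nondecreasing, because $Z^{1/b}$ is an $\ell^b$ norm.

By Gaussian concentration, $\mathbb P(\ln Z\ge\mathbb E\ln Z+y)\le\exp(-y^2/4b^2nV)$. Therefore, in any box,

$$
\mathbb P(\ln Z\ge y)\ge e^{-a}\quad\Longrightarrow\quad p(b)\ge y/V-2b\sqrt{na/V}. \tag{5}
$$

The same implication holds with $\max X$, $x_0$ and $1$ in place of $\ln Z$, $p(b)$ and $b$. Combining such a bound with a moment estimate is an idea of Frieze [12].

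For a finite set $S$, let $\partial S$ be the set of links of $\mathbb Z^d$ with exactly one end in $S$, and let $u(S)=|\partial S|/2d$. Then $S$ contains $d(|S|-u(S))$ links and is touched by $d(|S|+u(S))$ links. The Loomis–Whitney inequality gives

$$
u(S)\ge|S|^{1-1/d}. \tag{6}
$$

We also use the planted law $\mathbb P_b$ (see [13]). Choose $\sigma^*$ uniformly, and shift the mean of each entry $X_e(\sigma^*)$ to $2nb/d$. Under $\mathbb P_b$ the tables have density $Z/\mathbb EZ$ with respect to $\mathbb P$. The variables

$$
\xi_e=X_e(\sigma^*)-2n/d
$$

are independent of $\sigma^*$ and of each other, with mean $-2\theta/d$ and variance $2n/d$. We extend them to all links of $\mathbb Z^d$ by independent copies. Write $\xi(S)$ for their sum over the links contained in $S$, and $\bar\xi(S)$ for their sum over the links touching $S$.

The first lemma is a change of measure, in the spirit of those used for directed polymers [14].

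**Lemma 1.** *Let $\mathcal S$ be a family of nonempty subsets of a box $B$. Let $\epsilon>0$ and $\eta=\sum_{S\in\mathcal S}N^{-\epsilon u(S)}$. If*

$$
\mathbb P_b\big(\xi(S)\le(1+\epsilon)nu(S)\text{ for all }S\in\mathcal S\big)\le r\le1,
$$

*then $|B|\,D(b)\ge(1-\eta)\ln(1/r)-\ln2$.*

*Proof.* Call $B$ good if $\sum_{e\subset S}(X_e(\tau)-2n/d)\le(1+\epsilon)nu(S)$ for every $S\in\mathcal S$ and every labelling $\tau$ of $S$. Since $\mathbb Ee^{X_e-2n/d}=N^{-1/d}$, a given $S$ violates this condition with $\mathbb P$-probability at most

$$
N^{|S|}\,N^{-(|S|-u(S))}\,N^{-(1+\epsilon)u(S)}=N^{-\epsilon u(S)}.
$$

So $B$ is good with probability at least $1-\eta$.

Tile a large box by $J$ copies of $B$, and let $J'$ be the number of good tiles. Under $\mathbb P_b$, given $\sigma^*$, the tiles are independent and each is good with probability at most $r$. Thus $\mathbb E[Zr^{-J'}]\le2^J\,\mathbb EZ$. Jensen's inequality gives

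$$
\mathbb E\ln Z+(1-\eta)J\ln(1/r)\le Vn(1+b^2)+J\ln2.
$$

Divide by $J$ and let $J\to\infty$. ∎

We now turn to the chain. The bound in the other direction comes from a truncated second moment.

**Lemma 2.** *Let $d=1$, $0<b\le2$, $v=O(n)$ and $m\le n^2$. Let $\mathcal A\subset\mathbb R^m$ be such that, in any concatenation of members of $\mathcal A$, every sum of consecutive terms is at most $W$. Let $r$ be the probability of $\mathcal A$ for independent Gaussians of mean $2nb-v$ and variance $2n$. Put*

$$
\bar p=n(1+b^2)-m^{-1}\ln(1/r).
$$

*Suppose that $bW\le(1-\epsilon)n$ for a fixed $\epsilon>0$, that $\ln(1/r)=o(n)$, and that $bv\le\bar p$. Then $p(b)\ge\bar p-o(1/n)$. If also every member of $\mathcal A$ has sum at least $-1$, then $x_0\ge v-1/m-o(1/n)$.*

*Proof.* Take a chain of $L=Jm$ links, with $n^4\le L\le2n^4$, divided into $J$ blocks. Call $\sigma$ admissible if the sequence $X_e(\sigma)-v$ lies in $\mathcal A$ on each block. Let $Y$ be the part of $Z$ that comes from admissible configurations. Tilting the Gaussians gives

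$$
\mathbb EY=N^{L+1}e^{nb^2L}r^J=Ne^{\bar pL}.
$$

For a pair $(\sigma,\tau)$, let $F$ be the set of links on which they use the same entry. Suppose that $F$ consists of $j$ maximal runs. Then:

- Given $\sigma$ and $F$, there are at most $N^{L+1-|F|-j}$ choices of $\tau$.
- If $\sigma$ is admissible, the weight of $\tau$ on $F$ is at most $e^{bv|F|+bWj}$.
- The other entries used by $\tau$ are independent of those used by $\sigma$.
- At most $|F|/m+2j$ blocks meet $F$.

Drop the constraint on $\tau$ in the blocks that meet $F$. This gives

$$
\frac{\mathbb EY^2}{(\mathbb EY)^2}\le\sum_F\left(\frac{e^{bW}}{Nr^2}\right)^je^{(bv-\bar p)|F|}\le\sum_{j\ge0}(L+1)^{2j}N^{-\epsilon j/2}\le2
$$

for large $n$. By the Paley–Zygmund inequality, $Y\ge\mathbb EY/2$ with probability at least $1/8$. On this event $\ln Z\ge\bar pL$. Under the additional hypothesis we also have $\max X\ge vL-J$, since an admissible configuration exists. Now apply (5). The errors are $O(n/L+\sqrt{n/L})=o(1/n)$. ∎

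*Proof of Theorem 1.* Consider a Brownian motion with drift $-2\theta$ and variance $2$ per unit time. Its *rise* on an interval is its largest increment over a subinterval. Let $Q(t;\theta,w)$ be the probability that the rise on $[0,t]$ is at most $w$.

The height above the running minimum is a Brownian motion reflected at $0$. So $Q$ decays at the rate of the lowest eigenvalue of $-\partial_y^2+2\theta\partial_y$ on $[0,w]$, with a Neumann condition at $0$ and a Dirichlet condition at $w$. The positive eigenfunction is $k^{-1}e^{\theta y}\sin(k(1-y/w))$, where $k\cot k=\theta w$. Hence

$$
-\lim_{t\to\infty}t^{-1}\ln Q(t;\theta,w)=\lambda(\theta,w):=\theta^2-\Phi(\theta w)/w^2. \tag{7}
$$

The partial sums of independent Gaussians of mean $-2\theta$ and variance $2n$, divided by $n$, are distributed as this Brownian motion at the times $i/n$.

First fix $\theta$, so that $b=1-\theta/n$. We show that

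$$
nD(b)\to\lambda(\theta,1)=\theta^2-\Phi(\theta). \tag{8}
$$

For the lower bound, apply Lemma 1 to an interval of $\lfloor tn\rfloor$ sites, with $\mathcal S$ the family of its subintervals. These have $u=1$, so $\eta\to0$. By Donsker's theorem we may take $r=2Q(t;\theta,1+\epsilon)$ when $t$ is large and then $n$ is large. Thus

$$
\liminf nD\ge-t^{-1}\ln\big[4Q(t;\theta,1+\epsilon)\big].
$$

Let $t\to\infty$ and then $\epsilon\to0$.

For the upper bound, put $\lambda'=\lambda(\theta-\epsilon,1-4\epsilon)+\epsilon$. Apply Lemma 2 with $m=\lfloor tn\rfloor$ and $v=2n-2\lambda'/n$. Let $\mathcal A$ consist of the sequences such that

- all sums of consecutive terms are at most $(1-3\epsilon)n$;
- all sums of consecutive terms ending at the last term are at most $\epsilon n$;
- the total sum is at most $0$.

Then we may take $W=(1-2\epsilon)n$.

The set $\mathcal A$ is decreasing. To bound $r$ from below for large $n$, we may therefore raise the mean from $-2\theta+2\lambda'/n$ to $-2(\theta-\epsilon)$. The sequence lies in $\mathcal A$ if the Brownian path does two things. It rises by at most $1-4\epsilon$ up to time $m/n-1$. In the remaining unit of time, it rises by at most $\epsilon$ and has increment at most $-1$. Hence

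$$
r\ge c(\theta,\epsilon)\,Q(t;\theta-\epsilon,1-4\epsilon).
$$

For a large fixed $t$ and all large $n$, (7) now gives $m^{-1}\ln(1/r)\le\lambda'/n$. Since $n(1+b^2)=2nb+\theta^2/n$, the condition $bv\le\bar p$ holds. Lemma 2 gives $\limsup nD\le\lambda'$, and letting $\epsilon\to0$ proves (8).

Next we bound the ground state. Apply Lemma 2 with

$$
b=1,\quad m=\lfloor n^{3/2}\rfloor,\quad w=1-\epsilon,\quad W=wn,\quad v=2n-(\pi^2/w^2+\epsilon)/n.
$$

Let $\mathcal A$ require all partial sums to lie in $[-W/2,W/2]$, and the total sum to lie in $[-1,0]$. In a concatenation, every sum of consecutive terms is then at most $W$.

Put $t=m/n$. A driftless Brownian motion started at $0$ and killed outside $[-w/2,w/2]$ has density $(2/w+o(1))e^{-\pi^2t/w^2}$ on $[-1/n,0]$ at time $t$. The drift here is $O(1/n)$, and its Girsanov factor is $1+o(1)$. Thus $r\ge cn^{-1}e^{-\pi^2t/w^2}$. This gives both $\ln(1/r)=o(n)$ and $v\le\bar p$. Lemma 2, followed by $\epsilon\to0$, yields

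$$
\limsup nG(\infty)\le\pi^2. \tag{9}
$$

It remains to prove uniformity. For $\theta\ge0$, the functions $nD$ are nonnegative and monotone in $\theta$. Their limit (8) is continuous and vanishes at $+\infty$, so the convergence is uniform.

For fixed $\theta\le0$, we have $nG=(nD-\theta^2)/b\to-\Phi(\theta)$. These functions are also monotone in $\theta$, and by (9) they are bounded by $-\Phi(-\infty)+o(1)$. So the convergence is again uniform, including at $T=0$. The two statements together are (2). ∎

In higher dimensions we work with the planted law at $b=1$, for which the $\xi_e$ are centred. From now on $Z$ is taken at $b=1$ unless stated otherwise, and $\Lambda$ is a box of side $L$.

**Lemma 3.** *If $\mathbb P_1(Z\le e^a\,\mathbb EZ)\ge3/4$, then $G(\infty)\le2n/L+2\sqrt{n(a+2)/V}$.*

*Proof.* The box has $dV(1-1/L)$ links. So $X(\sigma^*)\ge y:=2nV(1-1/L)$ with $\mathbb P_1$-probability $1/2$. With $\mathbb P_1$-probability at least $1/4$, both $\max X\ge y$ and $Z\le e^a\mathbb EZ$ hold. Since $d\mathbb P/d\mathbb P_1=\mathbb EZ/Z$, we get $\mathbb P(\max X\ge y)\ge e^{-a}/4$. Apply (5). ∎

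Write $Z=\sum_{S\subset\Lambda}Z_S$, where $Z_S$ collects the configurations that agree with $\sigma^*$ exactly on $S$. Such a configuration uses planted entries only on the links contained in $S$. Averaging over the other entries gives

$$
\mathbb E_1[Z_S\mid\sigma^*,\xi]\le\omega(S)\,\mathbb EZ,\qquad\omega(S)=e^{\xi(S)-nu(S)}. \tag{10}
$$

The weight $\omega$ factorizes over the connected components of $S$.

To pass from links to sites, put $h_x=\sum_\mu\xi_{(x,x+\hat\mu)}$ and $h(S)=\sum_{x\in S}h_x$. The $h_x$ are independent, with variance $2n$. Each of $\xi(S)$ and $\bar\xi(S)$ differs from $h(S)$ by a sum over half of the links in $\partial S$.

*Proof of (3).* We use the following theorem of Ding and Wirth [15, Theorem 1.6], which goes back to work of Leighton, Shor and Talagrand [16]. Let $g_x$, $x\in\mathbb Z^2$, be independent standard Gaussians. For $R\ge3$,

$$
c(\ln R)^{3/4}\le\mathbb E\max\Big\{\frac{g(A)}{|\partial A|}:\ 0\in A\subset[-R,R]^2,\ A\text{ connected}\Big\}\le C(\ln R)^{3/4}.
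$$

By (6), each ratio has variance at most $1/16$, so the maximum has Gaussian concentration on scale one. For the upper bound, a union bound over the $L^2$ possible origins costs only $O(\sqrt{\ln L})$. A disconnected set has a ratio no larger than that of its best component. Replacing $h(S)$ by $\xi(S)$ changes the ratio by at most $\max|\xi_e|$, taken over the links touching $\Lambda$, which is $O(\sqrt{n\ln L})$. Thus, with probability tending to one as $L\to\infty$,

$$
c_1\sqrt n(\ln L)^{3/4}\le\max_{\emptyset\ne S\subset\Lambda}\frac{\xi(S)}{u(S)}\le C_1\sqrt n(\ln L)^{3/4}. \tag{11}
$$

A subset of $\Lambda$ is determined by its boundary, and at most $4L^2$ links touch $\Lambda$. So, whenever $\ln L=o(n)$,

$$
\sum_{S\ne\emptyset}N^{-u(S)/2}\le(1+N^{-1/8})^{4L^2}-1\to0. \tag{12}
$$

Take $L=\lfloor\exp(c'n^{2/3})\rfloor$, with $c'$ so small that the right side of (11) is at most $n/2$. By (12), $\sum_S\omega(S)\le2$ w.h.p. By (10) and Markov's inequality, $Z\le20\,\mathbb EZ$ with probability at least $9/10-o(1)$. Lemma 3 gives $G(\infty)\le Cn/L$.

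Now take $L=\lceil\exp(C'n^{2/3})\rceil$, with $C'$ so large that the left side of (11) exceeds $2n$. Apply Lemma 1 to all nonempty subsets of $\Lambda$, with $\epsilon=1$ and $r=1/100$. By (12), $\eta\to0$, so $D(1)\ge L^{-2}$.

Since $D(1)\le G(b)\le G(\infty)$ for $b\ge1$, this proves (3). ∎

*Proof of the lower bound in (4).* Let $1<b\le\infty$, and work on a torus of even side. Fix the labels on the even sites. An odd site $x$ with label $\alpha$ then contributes $U_{x,\alpha}$ to $X$, and these variables are independent centred Gaussians of variance $4n$.

Let $z=(e^{U_{x,\alpha}})_{\alpha\le N}$ for one such site. Sum over the odd labels, and use the subadditivity of $y\mapsto y^{1/b}$ on the sum over even labels. The mean of the $1/b$-th power of the partition function is then at most $(N\,\mathbb E\|z\|_b)^{V/2}$. For $b=\infty$ the same bound holds for $\mathbb Ee^{\max X}$. Since $\mathbb E\|z\|_1=N^3$, Jensen's inequality gives

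$$
G(b)\ge-\tfrac12\ln\big(N^{-3}\mathbb E\|z\|_b\big)\ge\tfrac12N^{-3}\,\mathbb E\big(\|z\|_1-\|z\|_b\big).
$$

Let $z_1\ge z_2$ be the two largest coordinates of $z$. The expression $z_1+z_2-\|(z_1,z_2)\|_b$ is nondecreasing in $z_1$, so

$$
\|z\|_1-\|z\|_b\ge(2-2^{1/b})z_2\ge(1-1/b)z_2.
$$

The expected number of labels with $U_{x,\alpha}\ge2\sqrt2\,n-\ln n$ is of order $n^{1/\sqrt2-1/2}$, which diverges. Hence $z_2\ge N^{2\sqrt2}/n$ w.h.p., and $G(b)\ge c(1-1/b)n^{-1}N^{-\gamma}$. ∎

*Proof of the upper bound in (4).* Take $L=\lfloor N^\gamma\rfloor$. We verify the hypothesis of Lemma 3 with $a=VN^{-2\gamma}+C$. The averaging in (10) is too crude for defects of a single site, so we keep their weights quenched.

Call a finite set *solid* if both it and its complement in $\mathbb Z^d$ are connected. We use two known facts (see [17] for both).

- At most $e^{Cj}$ solid sets with $j$ boundary links contain a given site.
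- For $d\ge3$ and independent standard Gaussians $g_x$, the supremum of $|g(A)|/|\partial A|$ over solid sets $A\ni0$ has finite mean. This is the bound of Chalker and of Fisher, Fröhlich and Spencer [18].

By (6), $u(A)\ge|A|^{2/3}$. Also $V\le N^d$. The first fact therefore implies that for each $\kappa>0$ there is an $\ell$, independent of $M$, such that

$$
\sum_{A\subset\Lambda\text{ solid},\ |A|>\ell}N^{-\kappa u(A)}\to0. \tag{13}
$$

*Step 1: large sets.* We claim that for a large constant $\ell_0$, w.h.p.

$$
|\xi(A)|,\ |\bar\xi(A)|\le nu(A)/8\qquad\text{for all solid }A\subset\Lambda\text{ with }|A|>\ell_0. \tag{14}
$$

Consider the supremum of $|h(A)|/u(A)$ over such sets containing a given site. Its mean is $O(\sqrt n)$, by the second fact. Each $h(A)/u(A)$ has variance at most $2n\ell_0^{-1/3}$. By the Borell–TIS inequality, the supremum exceeds $n/16$ with probability at most $N^{-c\ell_0^{1/3}}$. This is $o(1/V)$ when $\ell_0$ is large.

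The differences $\xi(A)-h(A)$ and $\bar\xi(A)-h(A)$ have variance $2nu(A)$. Each exceeds $nu(A)/16$ in modulus with probability at most $2N^{-u(A)/1024}$. By (13), this proves (14). We also take $\ell_0$ large enough for (13) to hold with $\kappa=1/2$.

*Step 2: small defects.* For a solid $H\subset\Lambda$ with $|H|\ge2$, put

$$
y_H=e^{-\bar\xi(H)-nu(H)}.
$$

For $H=\{x\}$, let $y_H$ be the sum of $e^{X(\tau)-X(\sigma^*)}$ over the $\tau$ that differ from $\sigma^*$ at $x$ only. If $x$ has a neighbour outside $\Lambda$, put $y_H=0$ instead. We claim that for $|H|\le\ell_0$,

$$
\mathbb E_1y_H^s\le N^{-\gamma}\qquad\text{for some }s\in[s_0,1], \tag{15}
$$

where $s_0>0$ depends only on $\ell_0$.

For a single site, $y_H=e^{-4n-\zeta}\sum_{\alpha\ne\sigma_x^*}e^{U_\alpha}$. Here $\zeta$ and the $U_\alpha$ are independent centred Gaussians of variance $4n$. For $s\le\rho=1/\sqrt2$,

$$
\mathbb E\Big(\sum_\alpha e^{U_\alpha}\Big)^s\le\big(N\,\mathbb Ee^{\rho U_\alpha}\big)^{s/\rho}=N^{2\sqrt2s}.
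$$

Thus $\mathbb E_1y_H^s\le N^{2s^2-(4-2\sqrt2)s}$, which equals $N^{-\gamma}$ at $s=1-1/\sqrt2$.

For $|H|=\ell\ge2$ and $u=u(H)$, we have $\mathbb E_1y_H^s=N^{s^2(\ell+u)-su}$. At $s=u/[2(\ell+u)]$ the exponent is $-u^2/[4(\ell+u)]$. Using $u\ge\ell^{2/3}$,

$$
\frac{u^2}{4(\ell+u)}\ge\frac{\ell^{2/3}}{4(\ell^{1/3}+1)}\ge\frac{2^{2/3}}{4(2^{1/3}+1)}>0.175>\gamma.
$$

This proves (15).

For a solid $A\subset\Lambda$, let $\Pi(A)=\prod(1+y_H)$, the product being over solid $H\subset A$ with $|H|\le\ell_0$. Given $\sigma^*$, the variable $y_H$ depends only on the links touching $H$. So these sets $H$ can be split into a bounded number $\nu$ of classes, within each of which the $y_H$ are independent. Use Hölder's inequality, (15), and $(1+y)^{s_0}\le1+y^s$ to obtain

$$
\mathbb E_1\Pi(A)^{s_0/\nu}\le\exp(C|A|N^{-\gamma})\le e^{Cu(A)}.
$$

The last step uses $|A|\le Lu(A)$, which follows from (6). Markov's inequality and (13) now give a constant $\ell_1\ge\ell_0$ such that w.h.p.

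$$
\Pi(A)\le N^{u(A)/8}\qquad\text{for all solid }A\subset\Lambda\text{ with }|A|>\ell_1. \tag{16}
$$

*Step 3: filling the holes.* Let $K\subset\Lambda$ be connected. Its *holes* are the finite components of $\mathbb Z^d\setminus K$. Let $\bar K$ be the union of $K$ and its holes. The holes and $\bar K$ are solid subsets of $\Lambda$. Call $K$ *large* if $|\bar K|>\ell_1$, and *small* otherwise.

Given a configuration $\tau$, consider the large components of its agreement set with $\sigma^*$. Reset $\tau$ to $\sigma^*$ at every single-site hole of such a component. All neighbours of such a hole lie in that component. So the resets change the weight by separate factors, merge no components, and leave each $\bar K$ unchanged. Summing over the erased labels and using (16), we find

$$
Z\le\tilde Z:={\sum_S}'Z_S\prod_{K\text{ large}}N^{u(\bar K)/8}.
$$

The product runs over the large components of $S$. The prime means that none of them has a single-site hole.

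By (10) and Markov's inequality, with probability at least $9/10$,

$$
\frac{\tilde Z}{10\,\mathbb EZ}\le\prod_{K\text{ small}}(1+\omega(K))\ \exp\Big(\sum_{|A|>\ell_1}N^{u(A)/8}{\sum_{K:\,\bar K=A}}'\omega(K)\Big). \tag{17}
$$

Here $K$ runs over connected subsets of $\Lambda$, and $A$ over solid subsets.

The links contained in $\bar K$ are those contained in $K$ together with those touching a hole. Also $u(K)=u(\bar K)+\sum_Hu(H)$, where $H$ runs over the holes. So if $K$ has no single-site hole, then $\omega(K)=\omega(\bar K)\prod_Hy_H$.

By (14) and (13), the $y_H$ with $|H|>\ell_0$ sum to at most $1$. Using (14) and (16),

$$
{\sum_{K:\,\bar K=A}}'\omega(K)\le\omega(A)\prod_{H\subset A,\ |H|\ge2}(1+y_H)\le e\,N^{-7u(A)/8}\,\Pi(A)\le e\,N^{-3u(A)/4}.
$$

By (13), the argument of the exponential in (17) tends to zero.

Finally let $K$ be small, with $|K|=\ell$ and $u=u(K)$. Take $s=u/2\ell\le1/2$. Since $u\ge\ell^{2/3}$,

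$$
\mathbb E_1\omega(K)^s=N^{s^2(\ell-u)-su}=N^{-u^2/4\ell-u^3/4\ell^2}\le N^{-1/2}.
$$

There are at most $CV$ small sets, and $\ln(1+\omega)\le\omega^s/s$. So the logarithm of the product in (17) has mean at most $CVN^{-1/2}$. Because $2\gamma<1/2$, it is w.h.p. at most $VN^{-2\gamma}$.

We have shown that $Z\le C\exp(VN^{-2\gamma})\,\mathbb EZ$ with $\mathbb P_1$-probability at least $9/10-o(1)$. Since $V\ge L^3$, Lemma 3 gives $G(\infty)\le CnN^{-\gamma}$. This bounds $G(b)$ for every $b\ge1$ and completes the proof of Theorem 2. ∎

The three rates have different origins. In one dimension a random walk must be confined to a strip of width $\ln N$, and the cost of confinement gives the scaling function $\Phi$. In two dimensions fluctuations on all scales accumulate, and they compete with the boundary only at the length $\exp(\Theta(M^{2/3}))$. From three dimensions on, single-site defects set the exponential rate, which is why $\gamma$ does not depend on $d$.

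Two is therefore the marginal dimension for the approach to mean field. This bears on the question of the lower critical dimension raised in [2], although our theorems do not decide whether there is a sharp transition at finite $M$ for $d\ge2$. We have not determined the constant in the exponent of (3) or the power of $M$ in (4). The results are asymptotic, and we make no claim about their accuracy at the values of $M$ used in [2,4].
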